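# The sets on which the Malliavin–Rubel theorem holds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g\not\equiv0$ be an entire function of exponential type, and let $Z$ be a distribution of points separated by angles from the imaginary axis. A logarithmic condition going back to Malliavin and Rubel decides whether some entire function $f\not\equiv0$ of exponential type vanishes on $Z$ and satisfies $|f|\le|g|$ on that axis. Khabibullin extended this criterion to vertical strips and to subharmonic functions. We determine all closed sets on which the criterion is valid, both for entire and for subharmonic functions. They include regions of width $|y|/\ln^p|y|$ and, for entire functions, sequences with spacing $1/\ln^p|y|$, in both cases exactly when $p>1$. We also strengthen the four existence statements of Khabibullin's main theorem, show that one can have $f/g\to1$ in a widening strip, and give a criterion for an arbitrary subset of such a strip.

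## 1. Introduction

### 1.1. Statement of the problems

Let $\mathrm{Ent}$ be the class of entire functions $f\not\equiv0$ of exponential type. Let $\mathrm{Sbh}$ be the class of subharmonic functions $u\not\equiv-\infty$ on $\mathbb C$ of finite type, that is, with $u(z)\le C(1+|z|)$. The Riesz measure of $u$ is denoted by $\Delta_u$.

Fix $S\subset\mathbb C$. For a distribution of points $Z$ and $g\in\mathrm{Ent}$, one asks for
$$f\in\mathrm{Ent},\qquad f(Z)=0,\qquad |f|\le|g|\ \text{ on }S,\tag{1.1}$$
with multiplicities counted. For a positive Radon measure $\nu$ and $M\in\mathrm{Sbh}$, one asks for
$$U\in\mathrm{Sbh},\qquad \Delta_U\ge\nu,\qquad U\le M\ \text{ on }S.\tag{1.2}$$
In connection with (1.1) we always put $\nu=Z$ (the counting measure), $M=\ln|g|$ and $U=\ln|f|$.

Define
$$\ell^\pm_\nu(r,R)=\int_{r<|z|\le R}\Bigl(\operatorname{Re}\frac1z\Bigr)^{\pm}d\nu,\qquad J(r,R;M)=\frac1{2\pi}\int_{r<|y|<R}\frac{M(iy)}{y^2}\,dy,$$
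and $\ell_\nu=\max(\ell^+_\nu,\ell^-_\nu)$. The *logarithmic condition* is
$$\sup_{1\le r<R<\infty}\bigl(\ell_\nu(r,R)-J(r,R;M)\bigr)<\infty.\tag{L}$$
We call $\nu$ *separated* if, for some $s>0$ and $a\in(0,1)$,
$$|\operatorname{Re}z|\ge\max(s,a|z|)\quad\text{on }\operatorname{supp}\nu.\tag{1.3}$$

A closed set $S$ is an **MR-set for entire functions** if, for all separated $Z$ and all $g\in\mathrm{Ent}$, problem (1.1) is solvable exactly when (L) holds. **MR-sets for subharmonic functions** are defined in the same way from (1.2). Our aim is to find all MR-sets.

### 1.2. Notation, definitions, conventions

We write $x=\operatorname{Re}z$, $\xi=\operatorname{Re}\zeta$ and $\overline{\mathrm{str}}_b=\{|x|\le b\}$. The open disc with centre $z$ and radius $r$ is $D_z(r)$. The means of $u$ over this disc and over its boundary are $u^{\bullet r}(z)$ and $u^{\circ r}(z)$. Logarithmic capacity is denoted by $\operatorname{cap}$. A measure $\mu$ has *finite upper density* if $\mu(D_0(t))=O(t)$ as $t\to\infty$; this holds for $\Delta_u$ when $u\in\mathrm{Sbh}$. Positive constants $c,C$ may change from line to line. For standard potential theory see [9], [10].

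A **gauge** is a continuous nondecreasing function $\varphi:[0,\infty)\to(0,\infty)$ with
$$\sup_t\frac{\varphi(2t)}{\varphi(t)}<\infty,\qquad\int_1^\infty\frac{\varphi(t)}{t^2}\,dt<\infty.$$
It defines the *widening strip* $\Pi_\varphi=\{z:|x|\le\varphi(|z|)\}$. Examples of gauges are positive constants, $\ln(2+t)$, and $1+t/\ln^p(e^p+t)$ with $p>1$.

Every gauge satisfies $\varphi(t)=o(t)$ and $\sum_{k\ge0}2^{-k}\varphi(2^k)<\infty$. Conversely, if $d_k\ge0$ and $\sum2^{-k}d_k<\infty$, then
$$\varphi(t)=1+\sum_{k\ge0}d_k\min(1,4^{-k}t^2)\quad\text{is a gauge with }\varphi(2^k)>d_k.\tag{1.4}$$

### 1.3. Earlier results

Malliavin and Rubel [1] treated positive sequences and $S=i\mathbb R$. Khabibullin [3] proved that (L) is the criterion on $i\mathbb R$ when both $Z$ and the zeros of $g$ are separated. Further versions on the axis are in [4], [5], and the necessity of (L) in the presence of exceptional sets is studied in [6].

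The closest result is the main theorem of Khabibullin [2]. For separated $\nu$ and any $M\in\mathrm{Sbh}$, it shows that (L), written there in an equivalent dyadic form, is equivalent to each of four existence statements:

- the identity $U=M$ on $\overline{\mathrm{str}}_b$, $b<s$;
- an inequality on $\overline{\mathrm{str}}_b$ obtained with an entire multiplier;
- a similar inequality with $M^{\bullet r}$, where $r(z)$ decreases at most like a power of $|z|$;
- a weakened inequality on the axis for $|y|\notin E$, where $\int^\infty m(t)\ln\frac{et}{m(t)}\,t^{-2}dt<\infty$ and $m(t)=|E\cap[0,t]|$.

The later paper [7] concerns majorants on the whole plane. I know of no earlier description of the sets that can replace the axis or the strip.

### 1.4. A special version of the main results

**Theorem 1.** (a) *Let $\psi\ge0$ be continuous and nondecreasing on $[0,\infty)$. Let $S$ be the region $\{x+iy:|x|\le\psi(|y|)\}$ or the curve $\{\psi(|y|)+iy:y\in\mathbb R\}$. Then $S$ is an MR-set, in either sense, if and only if $\int_1^\infty\psi(t)t^{-2}dt<\infty$.*

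(b) *For $p>0$, the set $\{\pm in/\ln^pn:n\ge2\}$ is an MR-set for entire functions if and only if $p>1$.*

## 2. Main results

### 2.1. Statement of the main theorem

We need conditions of two kinds. The first kind says that $S$ stays near the axis.

- $(\mathrm A_s)$ For some gauge $\varphi$, the set $S\setminus\Pi_\varphi$ is polar.
- $(\mathrm A_e)$ For some gauge $\varphi$, $\ \sum_{\lambda\in S\setminus\Pi_\varphi}|\operatorname{Re}(1/\lambda)|<\infty$.

The second kind says that the axis stays near $S$. Put $S_y=S\cap\overline D_{iy}(\varphi(|y|))$.

- $(\mathrm B_s)$ For some gauge $\varphi$ and some $\eta>0$, $\ \operatorname{cap}S_y\ge\eta\varphi(|y|)$ for all large $|y|$.
- $(\mathrm B_e)$ For some gauge $\varphi$, some $\eta>0$ and all large $|y|$, every monic polynomial $p$ with $\deg p\le|y|$ satisfies $|p|\ge(\eta\varphi(|y|))^{\deg p}$ at some point of $S_y$.

**Main theorem.** *A closed set $S\subset\mathbb C$ is an MR-set for subharmonic functions if and only if it satisfies $(\mathrm A_s)$ and $(\mathrm B_s)$. It is an MR-set for entire functions if and only if it satisfies $(\mathrm A_e)$ and $(\mathrm B_e)$.*

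Neither class contains the other. The sequence of Theorem 1(b) fails $(\mathrm B_s)$. The set $i\mathbb R\cup(\mathbb Z+i\mathbb Z)$ satisfies $(\mathrm A_s)$ and $(\mathrm B_s)$ but fails $(\mathrm A_e)$.

### 2.2. Sharpened equivalences

Sufficiency in the main theorem follows from two more precise results. In both we write
$$X=\overline{\mathrm{str}}_b\cup\bigl(\Pi_\varphi\setminus D_0(R_0)\bigr).$$
Statements I–V below are numbered as in the main theorem of [2].

**Theorem 2.** *Let $\nu$ satisfy (1.3), let $v$ be subharmonic on $\mathbb C$ with $\Delta_v=\nu$, and let $M\in\mathrm{Sbh}$. The following are equivalent.*

**I.** *For every gauge $\varphi$ and $b\in[0,s)$ there are $U\in\mathrm{Sbh}$ and $R_0,C$ such that $\Delta_U\ge\nu$, $U=M$ on $X$, and $U\le M+C$ on $\Pi_\varphi$.*

**II.** *Condition (L) holds.*

**III.** *Let $\varphi$ be any gauge, $S\subset\Pi_\varphi$ and $\varepsilon>0$. Let $m$ be any subharmonic function whose Riesz measure is the restriction of $\Delta_M$ to the open $\varepsilon$-neighbourhood $S^\varepsilon$ of $S$. Then there is an entire $h$ such that $v+m+\ln|h|$ belongs to $\mathrm{Sbh}$ and is at most $M$ on $S$.*

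**IV.** *For every gauge $\varphi$ and $d\in(0,2]$ there are an entire $h$ and a set $E\subset\mathbb C$ such that $v+\ln|h|\in\mathrm{Sbh}$ and, with $r(z)=e^{-\varphi(|z|)}$,*
$$v+\ln|h|\le M^{\bullet r}\ \text{ on }\Pi_\varphi,\qquad v+\ln|h|\le M\ \text{ on }\Pi_\varphi\setminus E.$$
*For each $t\ge0$, the set $E\setminus D_0(t)$ is covered by discs whose radii satisfy $\sum r_j^d\le e^{-\varphi(t)}$.*

**V.** *There are $U\in\mathrm{Sbh}$ with $\Delta_U\ge\nu$, a gauge $\varphi$, a set $E\subset[1,\infty)$ with $\int_Edy/y<\infty$, and $q\ge0$ with $\int_1^\infty q(y)y^{-2}dy<\infty$, such that*
$$U(iy)+U(-iy)\le M^{\circ\varphi(y)}(iy)+M^{\circ\varphi(y)}(-iy)+q(y),\qquad y\in[1,\infty)\setminus E.$$

**VI.** *Problem (1.2) is solvable on some closed set satisfying $(\mathrm B_s)$.*

Compared with [2], the strips widen, the radii in IV may decrease almost exponentially, and the logarithmic factor disappears from the condition on $E$ in V. The set in VI may have zero length and may miss the axis.

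**Theorem 3.** *Let $Z$ satisfy (1.3) and let $g\in\mathrm{Ent}$. The following are equivalent.*

**I′.** *Let $\varphi$ be any gauge, $b\in[0,s)$ and $\varepsilon>0$. Let $\Lambda\subset\mathbb C\setminus\Pi_\varphi$ satisfy $\sum_\Lambda|\operatorname{Re}(1/\lambda)|<\infty$. Then there are $f\in\mathrm{Ent}$ with $f(Z)=0$ and numbers $R_0,C$ such that*
$$|f|\le C|g|\ \text{ on }\Pi_\varphi\cup\Lambda,\qquad|f/g-1|\le\varepsilon\ \text{ on }X,\qquad\lim_{X\ni z\to\infty}f/g=1.$$

**II.** *Condition (L) holds.*

**VI′.** *Problem (1.1) is solvable on some closed set satisfying $(\mathrm B_e)$.*

The implications III⇒V, IV⇒V, I⇒VI and I′⇒VI′ follow by restricting to $i\mathbb R$. We prove that each of V, VI, VI′ implies II in §2.4, that II implies I and I′ in §4, and that I implies III and IV in §5.

### 2.3. Three auxiliary facts

The first fact is a form of Carleman's formula.

**Lemma 1** ([2, Lemma 2]). *If $u\in\mathrm{Sbh}$, then $\ell^\pm_{\Delta_u}(r,R)=J(r,R;u)+O(1)$ uniformly in $1\le r<R$. In particular, $J(r,R;u)\ge-C$.*

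The second uses the classical product of Paley–Wiener and Ingham.

**Lemma 2.** *For every gauge $\varphi$ there is $h_0\in\mathrm{Ent}$ with $\ln|h_0(z)|\le-\varphi(|z|)$ on $\Pi_\varphi$. There is also $u_0\in\mathrm{Sbh}$ with $u_0(z)\le-\varphi(|z|)$ on $\Pi_\varphi$ and $u_0=-\infty$ on any prescribed polar set.*

*Proof.* Put $a_k=e2^{-k}$ and $n_k=\lceil2\varphi(2^{k+1})\rceil$. Choose $k_0$ with $\sum_{k\ge k_0}n_ka_k\le1$. We have $|\sinh w/w|\le e^{|\operatorname{Re}w|}\min(1,1/|w|)$. Hence the product
$$\prod_{k\ge k_0}\Bigl(\frac{\sinh a_kz}{a_kz}\Bigr)^{n_k}$$
has modulus at most $e^{|x|-2\varphi(|z|)}$ for $|z|\ge2^{k_0}$. A small constant multiple of it is $h_0$.

A polar set lies in the $-\infty$ set of a subharmonic function $u\not\equiv-\infty$ with $u\le\ln(2+|z|)$. Take $u_0=u+\ln|h_0|$, with $h_0$ built for the gauge $\varphi(t)+\ln(2+t)$. ∎

The third is the usual consequence of the Hörmander–Bombieri theorem; compare [8].

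**Lemma 3.** *For every subharmonic $u\not\equiv-\infty$ on $\mathbb C$ there is an entire $h\not\equiv0$ with*
$$\ln|h(z)|\le u^{\bullet\rho}(z)+\ln(1/\rho)+3\ln(2+|z|)\qquad(z\in\mathbb C,\ 0<\rho\le1).$$

*Proof.* By [12, Theorem 4.4.4], some entire $h\not\equiv0$ makes $|h|^2e^{-2u}(1+|z|^2)^{-3}$ integrable on $\mathbb C$. The sub-mean inequality and concavity of the logarithm give
$$2\ln|h(z)|-2u^{\bullet\rho}(z)\le\ln\bigl((|h|^2e^{-2u})^{\bullet\rho}(z)\bigr)\le\ln\bigl(C(2+|z|)^6\rho^{-2}\bigr).$$
Now rescale $h$. ∎

### 2.4. Proofs of the implications leading to II

Separation of $\nu$ is not used in this subsection. For $U,M\in\mathrm{Sbh}$ put $N=\max(U,M)$ and $\sigma=\Delta_U+\Delta_M+\Delta_N$. The measure $\sigma$ has finite upper density.

**Lemma 4.** *Let $D=D_{iy}(2\rho)$ and $I=i[y-\rho,y+\rho]$. Suppose that $|z_0-iy|\le\rho$ and $U(z_0)\le M(z_0)+\gamma$, where $\gamma\ge0$. Then, with an absolute constant $C$,*
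$$\frac1\rho\int_I(U-M)^+|dz|\le C\Bigl(\gamma+\sigma(D)+\int_D\ln\frac{4\rho}{|z_0-\zeta|}\,d\Delta_U(\zeta)\Bigr).\tag{2.1}$$

*Proof.* We may assume that the right side is finite. The Green function $G_D(z,\zeta)$ is at most $\ln(4\rho/|z-\zeta|)$, whose mean over $z\in I$ is at most $1+\ln4$.

For $u=U,M,N$ write $u=H_u-G_D\Delta_u$, with $H_u$ the least harmonic majorant in $D$. The harmonic functions $h_1=H_N-H_M$ and $h_2=H_N-H_U$ are nonnegative.

Choose $z_1\in I$ with $G_D\sigma(z_1)\le C\sigma(D)$. Since $N(z_1)$ equals $M(z_1)$ or $U(z_1)$, one of $h_1(z_1),h_2(z_1)$ is at most $C\sigma(D)$. By Harnack's inequality the same holds at $z_0$. Moreover,
$$h_1(z_0)-h_2(z_0)=H_U(z_0)-H_M(z_0)\le\gamma+G_D\Delta_U(z_0).$$
So in either case $h_1(z_0)$ is bounded by the right side of (2.1). By Harnack's inequality, so is $\max_Ih_1$. Finally, $(U-M)^+=N-M\le h_1+G_D\Delta_M$ almost everywhere on $I$. ∎

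By Lemma 1, condition (L) follows from $\Delta_U\ge\nu$ and
$$\int_{|y|>1}(U-M)^+(iy)\,y^{-2}dy<\infty.\tag{2.2}$$

To prove (2.2) we shall choose $\rho_k>0$ with $\sum2^{-k}\rho_k<\infty$. For large $k$, cover $\{iy:2^k\le|y|\le2^{k+1}\}$ by segments $I$ as in Lemma 4, with $\rho=\rho_k$ and with centres in this set spaced $\rho_k$ apart. The discs $D$ have bounded overlap and lie in $D_0(2^{k+2})$. Suppose that for each of them we can find $z_0$ with $\gamma=0$ and
$$\int_D\ln\frac{4\rho_k}{|z_0-\zeta|}\,d\Delta_U(\zeta)\le C\Delta_U(D),\tag{2.3}$$
where $C$ does not depend on the disc. Then the $k$th block contributes at most
$$C4^{-k}\rho_k\,\sigma(D_0(2^{k+2}))\le C2^{-k}\rho_k$$
to the integral, and (2.2) follows.

*Proof of VI⇒II.* Take $\rho_k=\varphi(2^{k+1})$, with $\varphi$ from $(\mathrm B_s)$. Then $\operatorname{cap}S_y\ge c\rho_k$. By Frostman's theorem, the equilibrium measure $\omega$ of $S_y$ satisfies $\int\ln|z-\zeta|\,d\omega(z)\ge\ln(c\rho_k)$ for every $\zeta$. Averaging against $\omega$ gives a point $z_0\in S_y$ satisfying (2.3). ∎

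*Proof of VI′⇒II.* Choose an integer $n\ge1$ such that $f$ has at most $n2^k$ zeros in $D_0(2^{k+3})$ for all $k\ge0$. Put $\rho_k=5n\varphi(2^{k+2})$, with $\varphi$ from $(\mathrm B_e)$.

Given a centre $iy$, let $y_j=y+5j\,\varphi(2^{k+2})\operatorname{sgn}y$ for $0\le j<n$. For large $k$ the discs $D_{iy_j}(2\varphi(|y_j|))$ are disjoint and lie in $D_{iy}(\rho_k)$. One of them contains at most $2^k\le|y_j|$ zeros of $f$.

Let $p$ be the monic polynomial with these zeros. By $(\mathrm B_e)$ there is $z_0\in S_{y_j}$ with $|p(z_0)|\ge(c\rho_k)^{\deg p}$. Every other zero of $f$ is at distance at least $\varphi(|y_j|)\ge c\rho_k$ from $z_0$. This gives (2.3). ∎

*Proof of V⇒II.* Jensen's formula and $\int_{\mathbb R}\ln^+(\rho/|iy-\zeta|)\,dy\le2\rho$ give
$$\int_{2^k\le|y|\le2^{k+1}}\bigl(M^{\circ\varphi(|y|)}-M\bigr)(iy)\,dy\le C2^k\varphi(2^{k+1}).$$
So, after enlarging $q$, we may drop the means in V. Replace $U(z)$ by $U(z)+U(\bar z)$, and $M$ likewise. This doubles both integrals $J$, so it suffices to prove (2.2) for the new functions. They satisfy $U(iy)\le M(iy)+q(|y|)$ for almost all $|y|\notin E$.

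Take $\rho_k=1+|E\cap[2^{k-1},2^{k+2}]|$. Then $\sum2^{-k}\rho_k<\infty$, and for large $k$ at least half of each segment $I$ is nonexceptional. Averaging (2.1) over $z_0$ in that part gives
$$\int_I(U-M)^+|dz|\le C\int_Iq(|z|)\,|dz|+C\rho_k\sigma(D).$$
Summing as before proves (2.2). ∎

## 3. A construction in the right half-plane

Assume (1.3) and (L). In I and I′ we may increase $b$ and $\varphi$, so let $b>0$ and $\varphi\ge s$. Fix $b<b_1<s_2<s_1<s$ and put $H=\{x>0\}$,
$$T_0=\{x\ge\max(s,a|z|)\},\quad T_1=\{x\ge\max(s_1,\tfrac a2|z|)\},\quad T_2=\{x>\max(s_2,\tfrac a4|z|)\}.$$
On the open set $Y=T_2\setminus T_1$ we have $\operatorname{dist}(z,T_0)\ge c|z|$.

Let $\mu$ be the restriction of $\Delta_M$ to $\{\xi>2\varphi(2|\zeta|)\}$. Its support misses $\Pi_\varphi$.

**Proposition 1.** *There are a distribution of points $\alpha$ on $[s,\infty)$ and a number $R_0$, with $\operatorname{dist}(X,T_2)>0$, having the following property. For each $\varepsilon>0$ there is a difference $w$ of subharmonic functions in $H$, with Riesz charge $\kappa=\nu|_H+\alpha-\mu$, such that:*

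(a) *$e^w\le\varepsilon(2+|z|)^{-2}$ on $X\cap H$, and $w$ is bounded above on $\Pi_\varphi\cap H$;*

(b) *$w\ge|z|/\varepsilon$ on $Y$;*

(c) *the area integral of $w^+$ over $H\cap D_0(R)$ is $O(R^3)$ as $R\to\infty$.*

*Proof.* **Step 1: balancing.** This step follows [1, Lemma 3.1] and [2, Proposition 3]. By (L), $\ell_\nu(r,2r)\le C$, so (1.3) shows that $\nu$ has finite upper density. Also
$$\ell^+_{\Delta_M-\mu}(1,\infty)\le\int_{|\zeta|>1}2\varphi(2|\zeta|)\,|\zeta|^{-2}\,d\Delta_M<\infty.$$
Put $L(t)=\ell^+_\nu(0,t)-\ell^+_\mu(0,t)$. By (L) and Lemma 1, $L(t')-L(t)\le C$ whenever $t<t'$. Finite upper density gives $|L(t')-L(t)|\le C$ when $t<t'\le2t$.

At $t_k=2^ks$, $k=0,1,\dots$, place successively the least integer mass $\alpha_k\ge0$ for which
$$L_k:=L(t_k)+\sum_{j\le k}\alpha_j/t_j\ge0.$$
Then $\alpha_k=O(t_k)$, and $L_k<1/s$ whenever $\alpha_k>0$. Comparing $k$ with the last index $j\le k$ having $\alpha_j>0$ gives $L_k\le C$. If there is no such index, then $L_k=L(t_k)\le C$. Hence, for all $t>0$,
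$$|\kappa|(\overline D_0(t))\le Ct,\qquad|\ell^+_\kappa(0,t)|\le C.\tag{3.1}$$

**Step 2: a potential of genus one.** The Green function of $H$ is
$$G(z,\zeta)=\ln\Bigl|\frac{z+\bar\zeta}{z-\zeta}\Bigr|=\frac12\ln\Bigl(1+\frac{4x\xi}{|z-\zeta|^2}\Bigr)\le\frac{2x\xi}{|z-\zeta|^2}.$$
Put
$$w_0(z)=\int\Bigl(2x\operatorname{Re}\frac1\zeta-G(z,\zeta)\Bigr)d\kappa(\zeta),\qquad V_\lambda(z)=\int_{|z|/2<|\zeta|\le2|z|}G(z,\zeta)\,d\lambda(\zeta).$$
For $|\zeta|>2|z|$ the integrand of $w_0$ is $O(x|z|/|\zeta|^2)$. For $|\zeta|\le|z|/2$ we have $G\le4x/|z|$. By (3.1), $w_0$ is well defined, has Riesz charge $\kappa$, and satisfies
$$-Cx-V_{\nu|_H+\alpha}\le w_0\le Cx+V_\mu.\tag{3.2}$$
Since $\nu|_H+\alpha$ is carried by $T_0$, it follows that $w_0\ge-Cx$ on $Y$.

**Step 3: a harmonic correction.** Let $z\in\Pi_\varphi\cap H$, and let $\zeta$ occur in $V_\mu(z)$. Then $x\le\varphi(2|\zeta|)<\xi/2$, so $|z-\zeta|\ge x$. In particular $G\le\ln3$, so $w_0$ is bounded above on bounded parts of $\Pi_\varphi\cap H$. For real $t$ with $|t-\operatorname{Im}z|\le x$ we have $|it-\zeta|\le(1+\sqrt2)|z-\zeta|$, and so
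$$G(z,\zeta)\le12\,\varphi(2|\zeta|)\,\xi\,|it-\zeta|^{-2}.\tag{3.3}$$

Define
$$\psi(t)=4\varphi(2|t|)+2\ln(2+2|t|)+24\int_{|\zeta|\le4|t|}\frac{\varphi(2|\zeta|)\,\xi}{|it-\zeta|^2}\,d\mu(\zeta).$$
Then $\int_{|t|>1}\psi(t)t^{-2}dt<\infty$. Indeed, by Fubini's theorem the last term contributes at most $C\int\varphi(2|\zeta|)|\zeta|^{-2}d\mu<\infty$.

Let $P$ be the Poisson integral in $H$ of $\psi(t)\mathbf 1_{\{|t|\ge R_0/2\}}$. For $z\in T_2$ we have $|z-it|\ge a|t|/4$, so
$$P(z)\le Cx\int_{|t|\ge R_0/2}\psi(t)\,t^{-2}dt.$$
Choose $R_0$ so large that $\varphi(t)\le at/8$ for $t\ge R_0$ and
$$x-b_1-P(z)\ge\tfrac12(1-b_1/s_2)\,x\quad\text{on }T_2.\tag{3.4}$$
The first requirement gives $\operatorname{dist}(X,T_2)>0$.

Let $z\in\Pi_\varphi\cap H$ with $|z|\ge R_0$. The boundary interval $|t-\operatorname{Im}z|\le x$ has harmonic measure $1/2$ at $z$, and $|t|\ge|z|/2$ on it. So (3.3) yields
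$$P(z)\ge2x+\ln(2+|z|)+V_\mu(z).\tag{3.5}$$

Now take $w=w_0+A(x-b_1-P)$ with $A$ large. By (3.2) and (3.5), $w\le-A\ln(2+|z|)$ on $(\Pi_\varphi\cap H)\setminus D_0(R_0)$. For $0<x\le b$ and $|z|\le R_0$ we have $w\le C-A(b_1-b)$. This proves (a). Inequality (3.4) proves (b). Finally, for $|z|\le R$,
$$w^+(z)\le(C+A)R+\int_{|\zeta|\le2R}\ln\frac{3R}{|z-\zeta|}\,d\mu(\zeta),$$
which proves (c). ∎

## 4. Proofs of the implications II⇒I and II⇒I′

By the sub-mean inequality, a subharmonic function $u$ has finite type if the area integral of $u^+$ over $D_0(R)$ is $O(R^3)$.

### 4.1. Subharmonic functions

The sum $M+w$ has nonnegative Riesz charge in $H$, so it defines a subharmonic function $N$ there, with $\Delta_N\ge\nu|_H$. By (b), $N\ge M$ on $Y$. Hence the formulas
$$U=N\ \text{ on }T_2,\qquad U=\max(N,M)\ \text{ on }H\setminus T_1$$
agree on the overlap and define a subharmonic function in $H$. By (a), $U=M$ on $X\cap H$ and $U\le M+C$ on $\Pi_\varphi\cap H$.

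Make the mirror construction in the left half-plane, use the larger of the two numbers $R_0$, and set $U=M$ on $i\mathbb R$. Since $U=M$ on $\overline{\mathrm{str}}_b$ and $b>0$, the function $U$ is subharmonic on $\mathbb C$. It satisfies $\Delta_U\ge\nu$, and it has finite type by (c). This proves I. ∎

### 4.2. Entire functions

Now $\kappa$ is integer-valued, so $w=\ln|F_0|$ for a meromorphic function $F_0$ in $H$ with divisor $\kappa$. The product $gF_0$ is holomorphic in $H$ and vanishes on $Z\cap H$.

The set $\Lambda$ has no finite accumulation point. Let $B$ be the Blaschke product in $H$ with zeros $\Lambda\cap H$, and put $F=F_0B$. By the Ahlfors–Heins theorem [11, Ch. 7], $\ln|B(re^{i\theta})|=o(r)$ for almost every $\theta\in(-\pi/2,\pi/2)$. We can therefore choose, independently of $\varepsilon$, a domain
$$\Omega=\{x>s_3,\ -\theta_1<\arg z<\theta_2\},\qquad s_2<s_3<s_1,\quad 0<\theta_j<\tfrac\pi2,\quad \tfrac a4<\cos\theta_j<\tfrac a2,$$
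such that $\ln|B|\ge-C|z|$ on $\Gamma=\partial\Omega$. Note that $T_0\subset\Omega$ and $\Gamma\subset Y$.

For small $\varepsilon$, property (b) gives $|1/F|\le e^{-|z|}$ on $\Gamma$. Put
$$u(z)=\frac1{2\pi i}\int_\Gamma\frac{d\zeta}{F(\zeta)(\zeta-z)},\qquad\Psi=\begin{cases}Fu&\text{in }\Omega,\\1+Fu&\text{in }H\setminus\overline\Omega.\end{cases}$$
Then $|u(z)|\le C/\operatorname{dist}(z,\Gamma)$, with $C$ independent of $\varepsilon$.

The function $1/F$ is holomorphic near $\Gamma$. Deforming the contour shows that $u|_\Omega$ continues across $\Gamma$ as $u+1/F$. Thus $\Psi$ is meromorphic in $H$, and:

- $g\Psi$ is holomorphic in $H$ and vanishes on $Z\cap H$;
- $(g\Psi)(\lambda)\in\{0,g(\lambda)\}$ for $\lambda\in\Lambda\cap H$, because $gF$ vanishes there;
- $\Psi$ has no poles in $\Pi_\varphi\cap H$;
- $|\Psi-1|\le C\varepsilon(2+|z|)^{-2}$ on $X\cap H$.

Define $\Psi$ in the left half-plane in the same way. It remains to join the two halves.

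Let $\chi(x)\in[0,1]$ be smooth, equal to $0$ for $|x|\le b/4$ and to $1$ for $|x|\ge b/2$. Put $\Psi_1=\exp(\chi\log\Psi)$ for $|x|<b$, with the principal logarithm and with $\Psi_1=1$ on the axis. Put $\Psi_1=\Psi$ elsewhere.

The function $\gamma=(\bar\partial\chi)\log\Psi$ is smooth, is supported in $\overline{\mathrm{str}}_b$, and satisfies $|\gamma|\le C\varepsilon(2+|z|)^{-2}$. Its Cauchy transform $\beta=\gamma*\frac1{\pi z}$ therefore satisfies $\bar\partial\beta=\gamma$, $|\beta|\le C\varepsilon$ and $\beta(\infty)=0$. Hence
$$f=g\,\Psi_1e^{-\beta}$$
is entire, vanishes on $Z$, and obeys the estimates in I′ with $C\varepsilon$ in place of $\varepsilon$. In $H$,
$$\ln^+|f|\le\ln^+|g|+w^++\ln^+\frac1{\operatorname{dist}(z,\Gamma)}+C,$$
and similarly on the left. By (c), $f$ has exponential type. This proves I′ and completes the proof of Theorem 3. ∎

## 5. Proofs of the implications I⇒III and I⇒IV

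These deductions adapt the corresponding arguments of [2] and [8].

*Proof of I⇒III.* Apply I with a gauge whose widening strip contains $S^\varepsilon$. Increase $R_0$ so that the open set $O=S^\varepsilon\setminus\overline D_0(R_0)$ misses $\operatorname{supp}\nu$. Put
$$m_0(z)=\int_{|\zeta|\le R_0}\ln|z-\zeta|\,d\Delta_m(\zeta)\le C\ln(2+|z|).$$
Since $U=M$ on $O$, we can write $U+m_0=v+m+u$, with $u$ subharmonic on $\mathbb C$ and harmonic in $O$.

Apply Lemma 3 to $u$, with $\rho=\min(1,\varepsilon/2)$. The function $v+m+\ln|h|$ is at most $(U+m_0)^{\bullet\rho}+C\ln(2+|z|)$, so it has finite type.

At points of $S$ with $|z|>R_0+1$ we have $u^{\bullet\rho}=u$, and so
$$v+m+\ln|h|\le M+C\ln(2+|z|).$$
This also holds on the rest of $S$, since $M$ and $m$ differ by a harmonic function in $S^\varepsilon$. Multiplying $h$ by a function from Lemma 2 removes the logarithmic term. ∎

*Proof of I⇒IV.* Apply I with a gauge whose widening strip contains the closed unit neighbourhood of $\Pi_\varphi$. Write $U=v+u$ and apply Lemma 3 to $u$. Taking $\rho=1$ shows that $v+\ln|h|\in\mathrm{Sbh}$.

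Next take $\rho(z)=(2+|z|)^{-A}e^{-A\varphi(|z|)}$, with $A\ge1$ to be chosen. On $\Pi_\varphi$ the function $v+\ln|h|$ exceeds $M^{\bullet\rho}$ by at most a gauge. By Lemma 2 we may arrange that
$$v+\ln|h|\le M^{\bullet\rho}-1/d\le M^{\bullet r}\quad\text{on }\Pi_\varphi.$$

Let $E$ consist of those $z$ for which $\Delta_M(\overline D_z(\tau))>(\tau/\rho(z))^d$ for some $\tau\in(0,\rho(z)]$. Off $E$, Jensen's formula gives $M^{\bullet\rho}\le M+1/d$.

By the Vitali covering lemma, for $n=0,1,\dots$ the set $E\cap\{n\le|z|<n+1\}$ is covered by discs with
$$\sum r_j^d\le25\,\rho(n)^d\,\Delta_M(D_0(n+2))\le\frac{e^{-\varphi(n+1)}}{2(n+1)^2}.$$
The last inequality holds for all $n$ once $A$ is large. Summing over $n\ge\lfloor t\rfloor$ proves IV and completes the proof of Theorem 2. ∎

## 6. Proof of the main theorem

### 6.1. Sufficiency

Under $(\mathrm B_s)$ or $(\mathrm B_e)$, solvability implies (L) by VI⇒II or VI′⇒II. Conversely, assume (L). Under $(\mathrm A_e)$, the function $f/C$ from I′, with $\Lambda=S\setminus\Pi_\varphi$, solves (1.1). Under $(\mathrm A_s)$, the function $U-C+u_0$ solves (1.2), where $U$ comes from I and $u_0$ comes from Lemma 2 for the polar set $S\setminus\Pi_\varphi$.

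### 6.2. A comparison property

In §§6.2–6.4 let $S$ be an MR-set. We treat both cases together. In the entire case, the functions $U,M$ are logarithms of moduli of functions in $\mathrm{Ent}$.

For $u\in\mathrm{Sbh}$, choose any $t_k\in(2^k,2^{k+1}]$, $k\ge0$. Place $\lfloor t_k\,\ell^+_{\Delta_u}(2^k,2^{k+1})\rfloor$ points at each of $\pm t_k$. The resulting distribution $Z_u$ is separated and can be made to avoid any given countable set. By Lemma 1,
$$\ell^\pm_{Z_u}(r,R)=J(r,R;u)+O(1).\tag{6.1}$$

We claim that for $U,M\in\mathrm{Sbh}$,
$$U\le M\text{ on }S\quad\Longrightarrow\quad\sup_{1\le r<R}\bigl(J(r,R;U)-J(r,R;M)\bigr)<\infty.\tag{6.2}$$
Indeed, the pair $(Z_U,U)$ satisfies (L), so its problem on $S$ has a solution. That solution also solves the problem for $(Z_U,M)$. Hence $(Z_U,M)$ satisfies (L), and (6.1) gives (6.2).

### 6.3. Necessity of $(\mathrm A_s)$ and $(\mathrm A_e)$

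Let $S^*$ be the set of points at which $S$ is not thin; then $S\setminus S^*$ is polar. Let $\Lambda\subset\{|z|\ge1\}$ be a distribution of points of finite upper density. In the entire case let it consist of distinct points of $S$. In the subharmonic case let it consist of points of $S^*$, with repetitions allowed. We claim that
$$\sum_{\lambda\in\Lambda}|\operatorname{Re}(1/\lambda)|<\infty.\tag{6.3}$$

Put $M=\sum_\Lambda\ln|1-z^2/\lambda^2|\in\mathrm{Sbh}$, and choose $Z_M$ disjoint from $\Lambda$. Let $U$ solve the problem for $(Z_M,M)$ on $S$. Then $\Delta_U\ge\Lambda$.

This is clear in the entire case. In the subharmonic case, let $\lambda$ have multiplicity $n$ in $\Lambda$. Then $U(z)\le n\ln|z-\lambda|+C$ on $S$ near $\lambda$. A set $S$ is thin at $\lambda$ whenever
$$\liminf_{S\ni z\to\lambda}\frac{U(z)}{\ln|z-\lambda|}>\Delta_U(\{\lambda\})$$
(see [9, §7.2]). Since $\lambda\in S^*$, we get $\Delta_U(\{\lambda\})\ge n$.

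Thus $\Delta_U\ge Z_M+\Lambda$. Lemma 1, (6.2) and (6.1) give
$$\ell^\pm_{Z_M}(1,R)+\ell^\pm_\Lambda(1,R)\le J(1,R;U)+C\le\ell^\pm_{Z_M}(1,R)+C',$$
which proves (6.3).

Let $A_k=\{2^k\le|z|<2^{k+1}\}$, $k\ge0$.

*Subharmonic case.* Let $d_k$ be the supremum of $|x|$ on $S^*\cap A_k$, or $0$ if that set is empty. If $d_k>0$, take a point of that set with $|x|>d_k/2$, repeated $2^k$ times. By (6.3), $\sum2^{-k}d_k<\infty$. The gauge (1.4) satisfies $S^*\subset\Pi_\varphi$, which proves $(\mathrm A_s)$.

*Entire case.* Let $d_k$ be the least $d\ge0$ such that at most $2^k$ points of $S\cap A_k$ have $|x|>d$. If $d_k>0$, take $2^k$ distinct points of $S\cap A_k$ with $|x|>d_k/2$. Again $\sum2^{-k}d_k<\infty$. For the gauge (1.4),
$$\#\bigl((S\setminus\Pi_\varphi)\cap A_k\bigr)\le2^k.\tag{6.4}$$
So (6.3) applies to $S\setminus\Pi_\varphi$, which proves $(\mathrm A_e)$.

### 6.4. Necessity of $(\mathrm B_s)$ and $(\mathrm B_e)$

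Keep the gauge $\varphi$ from §6.3, and put $\delta=2^{-12}$, $\eta=\delta^3$. Call a disc $\overline D_{iy}(r)$ *sparse* if some nonconstant monic polynomial $p$ satisfies $|p|<(\eta r)^{\deg p}$ on $S\cap\overline D_{iy}(r)$. In the entire case we also require $\deg p\le|y|$.

Let $\rho_k$ be the supremum of the radii $r\le2^{k-1}$ of sparse discs with $iy\in A_k$, or $0$ if there are none. If $\sum2^{-k}\rho_k<\infty$, then (1.4) with $d_k=\rho_k$ gives the required condition. In the subharmonic case this uses the equality of capacity and the Chebyshev constant.

Suppose instead that the series diverges. We shall contradict (6.2). There are a set $K$ of positive integers, contained in one residue class modulo $3$, and sparse discs $B_k=\overline D_{iy_k}(r_k)$, $k\in K$, such that
$$iy_k\in A_k,\qquad2\varphi(2^{k+2})/\delta\le r_k\le2^{k-1},\qquad\sum_K2^{-k}r_k=\infty.$$
These discs are disjoint. They miss every circle $|z|=3\cdot2^j$ with $j$ in that residue class.

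**Rational functions concentrated in the sparse discs.** Use the variable $\omega=(z-iy_k)/r_k$. There is a monic polynomial in $\omega$, of some degree $n=n_k$, with modulus at most $\eta^n$ on $S\cap B_k$. Projecting its zeros onto the closed unit disc preserves this bound. In the entire case we take a power of it, so that $2^{k+2}\le n_k\le2^{k+3}$.

Multiply it by a monic polynomial of degree $n$ with zeros in the closed unit disc. In the entire case let these zeros include all points of $(S\setminus\Pi_\varphi)\cap B_k$, which is possible by (6.4). Call the product $Q$, and set
$$\Psi_k(z)=\frac{Q(\omega)}{(4(\omega-\delta))^{3n}}.$$
Its only pole is $c_k=iy_k+\delta r_k$.

For $|\omega|\ge1$ we have $|Q|\le(2|\omega|)^{2n}$ and $|\omega-\delta|\ge|\omega|/2$. On $S\cap\Pi_\varphi\cap B_k$ we have $|Q|\le(2\eta)^n$ and $|\omega-\delta|\ge\delta/2$. Hence
$$|\Psi_k|\le2^{-n_k}\quad\text{outside }B_k\text{ and on }S\cap\Pi_\varphi.\tag{6.5}$$

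For any $\omega_0$, the mean of $\ln|\omega-\omega_0|$ over $i[-\delta,\delta]$ is at least $\ln(\delta/e)$. So the mean of $\ln|\Psi_k|$ over this segment is at least $2n\ln(\delta/e)-3n\ln(4\sqrt2\,\delta)\ge n$. Therefore
$$\int_{iy\in B_k}\ln^+|\Psi_k(iy)|\,y^{-2}dy\ge c\,n_kr_k4^{-k}.\tag{6.6}$$

*Subharmonic case.* Put
$$M=\sum_K3\cdot2^k\ln|1-z^2/c_k^2|,\qquad U_1=M+\sum_K\frac{2^k}{n_k}\ln^+|\Psi_k|.$$
Then $M\in\mathrm{Sbh}$. Its masses cancel the poles, so $U_1$ is subharmonic. By (6.5), $U_1=M$ on $S\cap\Pi_\varphi$ and on the circles above. The maximum principle gives $U_1\in\mathrm{Sbh}$.

Take $u_0$ from Lemma 2 for the polar set $S\setminus\Pi_\varphi$. Then $U=U_1+u_0\le M$ on $S$. But (6.6) and Lemma 1 give $J(1,R;U)-J(1,R;M)\to\infty$, contradicting (6.2).

*Entire case.* The mean of $\ln|1+\tau w|$ over $|\tau|=1$ is $\ln^+|w|$. So we can choose $|\tau_k|=1$ such that (6.6) holds with $\ln|1+\tau_k\Psi_k|$ in place of $\ln^+|\Psi_k|$. Put
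$$g=\prod_K(1-z^2/c_k^2)^{3n_k}\in\mathrm{Ent},\qquad f=g\prod_K(1+\tau_k\Psi_k).$$
Since $\sum2^{-n_k}<\infty$, the function $f$ is entire and not identically zero. By (6.5), $|f|\le C|g|$ on $S\cap\Pi_\varphi$ and outside the discs $B_k$. The same bound holds at the remaining points of $S$, because $g\Psi_k$ vanishes at those lying in $B_k$. The maximum principle gives $f\in\mathrm{Ent}$.

Outside $B_k$ we have $\bigl|\ln|1+\tau_k\Psi_k|\bigr|\le2^{1-n_k}$. Hence $J(1,R;\ln|f|)-J(1,R;\ln|g|)\to\infty$ along $R=3\cdot2^k$, $k\in K$. This contradicts (6.2) for $f/C$ and $g$. The main theorem is proved. ∎

### 6.5. Proof of Theorem 1

(a) If the integral converges, then $\psi\le\varphi$ for some gauge, by (1.4). So $S\subset\Pi_\varphi$. The disc $\overline D_{iy}(2\varphi(|y|))$ contains an arc of $S$ of diameter at least $\varphi(|y|)$, hence of capacity at least $\varphi(|y|)/4$. This gives $(\mathrm B_s)$. It also gives $(\mathrm B_e)$, since $\max_K|p|\ge(\operatorname{cap}K)^{\deg p}$ for monic $p$ and compact $K$.

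Conversely, $S\setminus\Pi_\varphi$ contains an arc unless it is empty. So either condition (A) forces $S\subset\Pi_\varphi$, and then $\psi(t)\le\varphi(2t)$ for large $t$.

(b) Condition $(\mathrm A_e)$ is clear. The spacing near $iy$ is comparable to $\ln^{-p}|y|$. Condition $(\mathrm B_e)$ requires more than $\lfloor|y|\rfloor$ points in $S_y$. Hence $\varphi(t)\ge ct/\ln^pt$ for large $t$, and so $p>1$.

For $p>1$, take a gauge comparable to $t/\ln^pt$ at infinity and so large that $S_y$ contains at least $|y|+1$ points. For $1\le n\le|y|$, select $n+1$ of them with gaps at least $\tau=c\varphi(|y|)/n$. By Lagrange's formula for the leading coefficient, a monic polynomial of degree $n$ has modulus at least $n!(\tau/2)^n\ge(n\tau/(2e))^n$ at one of them. This is $(\mathrm B_e)$. ∎

**Remark 1.** The condition $\int_Edy/y<\infty$ in V is sharp. Let $E=\bigcup_k(2^k,2^k+d_k)$, with $0\le d_k\le2^k$, have infinite logarithmic measure. The set $\{iy:|y|\notin E\}$ satisfies both conditions (A) and neither condition (B). By §6.1 and the main theorem, there are data for which the problem on this set is solvable although (L) fails.

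## 7. A variant for arbitrary subsets of a widening strip

### 7.1. The criterion

When the conditions (B) fail, a logarithmic criterion survives if $M$ is replaced by a local majorant. For $A>0$ and $|y|\ge1$, put $D^y=D_{iy}(|y|/2)$ and
$$M_A(iy)=\sup\{u(iy):u\text{ subharmonic in }D^y,\ u\le A|y|,\ u\le M\text{ on }S\cap D^y\},$$
$$g_A(iy)=\sup\{\ln|u(iy)|:u\text{ holomorphic in }D^y,\ |u|\le e^{A|y|},\ |u|\le|g|\text{ on }S\cap D^y\}.$$
Their integrals are understood as upper integrals.

For regular closed $S$ and large $A$, the number $M_A(iy)$, $iy\notin S$, is found by solving the Dirichlet problem in $D^y\setminus S$ with data $M$ on $S$ and $A|y|$ on the circle. These definitions are modelled on Benedicks' local harmonic measure [14] and on the Hall–Mergelyan majorant [13, Ch. VI].

**Theorem 4.** *Let $S$ be any subset of a widening strip $\Pi_\varphi$, and let $\nu$ and $Z$ be separated. Problem (1.2) is solvable if and only if, for some $A$, condition (L) holds with $M_A$ in place of $M$. Problem (1.1) is solvable if and only if, for some $A$, it holds with $g_A$ in place of $\ln|g|$.*

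*Proof.* For large $A$, a solution competes in the corresponding supremum for every $|y|\ge1$. So necessity follows from Lemma 1.

For sufficiency we build a global majorant from the local ones. It is enough to consider large $|y|$, because the local majorants are at most $A|y|$.

For $|z|\le2|y|$, the Poisson–Jensen formula gives
$$M(z)\ge-C|y|-\int_{|\zeta|<4|y|}\ln\frac{8|y|}{|z-\zeta|}\,d\Delta_M(\zeta).$$
On the circle $|z-iy|=t$ use $|z-\zeta|\ge\bigl|t-|\zeta-iy|\bigr|$, and average in $t$. Chebyshev's inequality gives a constant $C_0$ and a set $T_y\subset[|y|/8,|y|/4]$ of measure at least $|y|/16$ such that $M\ge-C_0|y|$ on the circles with $t\in T_y$.

Fix an integer $K\ge64(A+C_0+1)$ and put $Q_y(z)=K(z-iy)^2/|y|$. Since $\operatorname{Re}(z-iy)^2=2x^2-|z-iy|^2$, we have $\operatorname{Re}Q_y\le K|x|$ in $D^y$, and
$$A|y|+\operatorname{Re}Q_y\le M+K|x|-|y|\quad\text{when }|z-iy|\in T_y.\tag{7.1}$$

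*Subharmonic case.* Take a competitor $u$ and $t\in T_y$. Consider the function equal to $\max(u+\operatorname{Re}Q_y,\,M+K|x|)$ in $D_{iy}(t)$ and to $M+K|x|$ elsewhere. By (7.1) it is subharmonic. It is at most $C(1+|z|)$, uniformly in $u$ and $y$, and at most $M+K|x|$ on $S$.

Let $N$ be the regularized supremum of all these functions. Then $N\in\mathrm{Sbh}$ and $N(iy)\ge M_A(iy)$ for large $|y|$. Also $N\le M+K\varphi(|z|)$ on $S$ outside a polar set.

By Lemma 2 there is $u_0\in\mathrm{Sbh}$ with $N+u_0\le M$ on $S$. By Lemma 1, the pair $(\nu,N+u_0)$ satisfies (L). Statement I of Theorem 2 for this pair gives, after subtraction of a constant, a solution of (1.2).

*Entire case.* Remove from $T_y$ the radii whose circles pass within $1/100$ of a zero of $\cosh z$. For large $|y|$, measure at least $|y|/32$ remains. On the remaining circles $|\cosh z|\ge ce^{|x|}$. So for a competitor $u$, (7.1) shows that $\Theta=ue^{Q_y}/(g\cosh^Kz)$ has modulus at most $1$ on them.

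The Lipschitz cutoff $\chi(z)=|T_y\cap[|z-iy|,\infty)|/|T_y|$ has gradient at most $32/|y|$, and the gradient vanishes almost everywhere off these circles. Hence $\beta=(\Theta\bar\partial\chi)*\frac1{\pi z}$ satisfies $|\beta|\le16$. The function
$$F=\chi ue^{Q_y}-\beta g\cosh^Kz$$
is entire, and $|u(iy)|\le|F(iy)|+16|g(iy)|$. With $C_1$ independent of $u$ and $y$,
$$|F|\le17|g|e^{K|x|}\ \text{ on }S,\qquad|F(z)|\le C_1e^{C_1|z|}\ \text{ on }\mathbb C.\tag{7.2}$$

Let $\mathcal B$ be the family of all entire functions satisfying (7.2), with $C_1$ so large that $g\in\mathcal B$. It is compact, convex and balanced. The function $N=\ln\max_{F\in\mathcal B}|F|$ belongs to $\mathrm{Sbh}$, and $g_A(iy)\le N(iy)+\ln17$ for large $|y|$. We now replace $N$ by a single member of $\mathcal B$.

For $j\in\mathbb Z$ let $D_j=D_{ij}(2)$ and $I_j=i[j-1,j+1]$. Let $H_j$ be the least harmonic majorant of $N$ in $D_j$. As in Lemma 4, there is $z_j\in I_j$ with $(H_j-N)(z_j)\le C\Delta_N(D_j)$. Choose $F_j\in\mathcal B$ with $\ln|F_j(z_j)|=N(z_j)$.

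A nonnegative superharmonic function in $D_j$ has integral over $I_j$ at most $C$ times its value at any point of $I_j$. This holds for harmonic functions and for each Green kernel, hence in general by the Riesz decomposition. Applied to $H_j-\ln|F_j|$, it gives
$$\int_{I_j}(N-\ln|F_j|)\,|dz|\le C\Delta_N(D_j).$$

Let $\tau_j$ be independent and uniformly distributed on the unit circle, and let $c_j=1/(4+4j^2)$. Since $\sum c_j<1$, the sum $F_*=\sum c_j\tau_jF_j$ lies in $\mathcal B$. Averaging over $\tau_j$ gives $\mathbb E\ln|F_*(z)|\ge\ln|c_jF_j(z)|$ for every $j$. Therefore
$$\mathbb E\int_{\mathbb R}\frac{(N-\ln|F_*|)(iy)}{1+y^2}\,dy\le C\sum_j\frac{\Delta_N(D_j)+\ln(1/c_j)}{1+j^2}<\infty.$$

Fix a realization for which the integral is finite. Then $F_*\in\mathrm{Ent}$ and $J(r,R;\ln|F_*|)\ge J(r,R;g_A)-C$. By Lemma 2 there is $h_0\in\mathrm{Ent}$ with $|h_0F_*|\le|g|$ on $S$. By Lemma 1, the pair $(Z,\ln|h_0F_*|)$ satisfies (L). Statement I′ for this pair gives, after division by a constant, a solution of (1.1). ∎

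### 7.2. Concluding comments

Theorem 6 of [2] allows $Z$ to contain, besides a separated part, a part of finite outer Redheffer density along $i\mathbb R$. That theorem also extends to every $\Pi_\varphi$. By the Beurling–Malliavin theorem (see [2, Theorem 4]), the extra part is annihilated by some $f_1\in\mathrm{Ent}$ with $|f_1|\le e^{C|x|}$. A multiplier from Lemma 2 makes $|f_1|\le1$ on $\Pi_\varphi$. The product with the solution for the separated part then solves (1.1) on $\Pi_\varphi$.

Some restriction on $Z$ near the axis is unavoidable if the axis is to be replaced by a strip. Let
$$g(z)=\prod_{k\ge1}\Bigl(1-\frac{z^2}{(1+i2^k)^2}\Bigr)^{2^k},$$
and let $Z$ be the mirror image of its zeros in $i\mathbb R$. Then $\overline{g(-\bar z)}$ solves (1.1) on $i\mathbb R$. If $f$ solved it on $\overline{\mathrm{str}}_2$, then $f/g$ would belong to $\mathrm{Ent}$, be bounded on $i\mathbb R$, and vanish on $Z$. Its zero counting function $n(r)$ would have jumps comparable to $r$. This is impossible, since $n(r)/r$ has a finite limit by Levinson's theorem [13, Ch. III].

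As in [2], the constructions give finite type but not the least possible type. Determining that value is not attempted here.
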